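\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{When does an Artin group split over $\ZZ^n$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, for every Artin group, the least $n$ such that the group splits over $\ZZ^n$, and show that it is the least degree of growth of a coarsely separating family. If the Artin group is not abelian, every finitely generated group quasi-isometric to it has the same least rank of a virtually abelian splitting. Further, for Artin groups satisfying the $K(\pi,1)$ conjecture, outside one elementary family, we find all the ranks that occur. In particular, for each $n$, splitting over $\ZZ^n$ is a quasi-isometry invariant of right-angled Artin groups.
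\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite non-empty simplicial graph in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. The associated Artin group is
\[
A(\Gamma)=\la\,\Gamma^0 \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \text{ for each edge } \{s,t\}\,\ra .
\]
It is a right-angled Artin group (RAAG) if every label is $2$. A group \emph{splits} over a subgroup $C$ if it is an HNN-extension over $C$, or an amalgam over $C$ of two strictly larger subgroups.

Clay \cite{Clay} proved that a RAAG on at least three generators splits over $\ZZ$ exactly when its graph is not biconnected. This has been extended in three directions. Groves and Hull \cite{GH} treated abelian splittings of RAAGs, and Hull \cite{Hull} arbitrary ones. Jones, Mangioni and Sartori \cite{JMS} treated cyclic splittings of all Artin groups. Finally, Zaremsky \cite{Zar} showed that the least rank of an abelian splitting of a RAAG is a commensurability invariant, and asked about quasi-isometries. Bensaid, Genevois and Tessera proved that a RAAG has an abelian splitting if and only if it is coarsely separated by a family of subexponential growth \cite{BGT1}, and that splitting over $\ZZ^n$, for a given $n$, is a commensurability invariant of RAAGs \cite{BGT2}. Blot and Salo \cite{BS} showed that splitting over an amenable subgroup is a quasi-isometry invariant of graph products. Here we work with all Artin groups, up to quasi-isometry, and keep track of the rank.

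Subgraphs are induced and are identified with their vertex sets. For $\Delta\subseteq\Gamma$ the map $A(\Delta)\to A(\Gamma)$ is injective \cite{vdL}. An edge is \emph{heavy} if its label is at least $3$. A \emph{right-angled clique} is a complete subgraph, possibly empty, with no heavy edge. An \emph{abelian cut} is a right-angled clique $K$ such that $\Gamma-K$ has at least two components. We call $\Gamma$ \emph{exceptional} if it is complete and has at most one heavy edge. Set
\[
\kappa(\Gamma)=\begin{cases}|\Gamma|-1 & \text{if $\Gamma$ is exceptional,}\\
\min\{\,|K| : K \text{ an abelian cut}\,\} & \text{otherwise,}\end{cases}
\]
where the minimum of the empty set is $\infty$.

\begin{remark}\label{rem:obvious}
If $\kappa=\kappa(\Gamma)$ is finite, then $A(\Gamma)$ visibly splits over $\ZZ^\kappa$. An abelian cut $K$ gives a decomposition $A(\Gamma_1)\ast_{A(K)}A(\Gamma_2)$. If $\Gamma$ is exceptional, then $A(\Gamma)$ is $\ZZ^{\kappa+1}$ or the product of $\ZZ^{\kappa-1}$ with the Artin group of a heavy edge. This last group is $\la x,y\mid x^2=y^m\ra$ for an odd label $m$ and $\la x,y\mid [x^{m/2},y]\ra$ for an even one. It splits over its infinite cyclic center, and it is commensurable with $\ZZ\times F_2$.
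\end{remark}

Let $G$ be a finitely generated group, and write $Z^{+L}$ for the $L$--neighborhood of a subset $Z$ in a word metric. Following \cite{BGT0}, a family $\calZ$ of subsets \emph{coarsely separates} $G$ if there is an $L$ such that, for every $D$, there is a $Z\in\calZ$ for which two components of $G-Z^{+L}$ contain points at distance at least $D$ from $Z$. The \emph{growth} of $\calZ$ is $v_\calZ(r)=\sup_{Z,g}|Z\cap B(g,r)|$. If $G$ splits over $C$, then the single subset $C$ coarsely separates $G$, the two sides coming from the two sides of an edge of the Bass--Serre tree. Our first theorem, proved in Section~\ref{sec:least}, says that nothing smaller than the subgroups of Remark~\ref{rem:obvious} can separate.

\begin{alphatheorem}[The least rank]\label{thmA}
Suppose $A(\Gamma)$ is an Artin group and let $\kappa=\kappa(\Gamma)$.
\begin{enumerate}
\item If $\kappa<\infty$, then $A(\Gamma)$ splits over an undistorted copy of $\ZZ^\kappa$.
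\item If $\calZ$ coarsely separates $A(\Gamma)$, there is a $c>0$ such that, for all large $r$, we have $v_\calZ(r)\geq cr^\kappa$ if $\kappa<\infty$ and $v_\calZ(r)\geq e^{cr}$ if $\kappa=\infty$.
\item No coarsely separating subset coarsely embeds in $\ZZ^n$ with $n<\kappa$.
\item Every coarsely separating subgroup contains $F_2$ or, when $\kappa<\infty$, contains $F_2$ or $\ZZ^\kappa$.
\end{enumerate}
\end{alphatheorem}

Thus $\kappa(\Gamma)$ is a quasi-isometry invariant, and $A(\Gamma)$ splits over an amenable subgroup if and only if $\kappa(\Gamma)<\infty$. A right-angled graph with at least three vertices is biconnected exactly when $\kappa\geq2$, so (4) recovers the non-splitting half of Clay's theorem. For RAAGs with $\kappa=\infty$, part (2) is essentially the theorem of \cite{BGT1}. Our proof does not use that result. Part (3) does not follow from (2), as the subset may be exponentially distorted.

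In Section~\ref{sec:rank} we consider the other ranks. Let $W(\Gamma)$ be the Coxeter group of $\Gamma$, and call $T\subseteq\Gamma$ \emph{spherical} if $W(T)$ is finite. For a right-angled clique $K$, let $\rho(K)$ be the largest size of a spherical $T$ such that $K$ lies in a conjugate of $W(T)$. In a right-angled graph, this is the largest size of a clique containing $K$.

\begin{alphatheorem}[Every rank]\label{thmB}
Suppose $\Gamma$ is not exceptional and $A(\Gamma)$ satisfies the $K(\pi,1)$ conjecture. For each $n\geq0$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has an abelian cut $K$ with $|K|\leq n\leq\rho(K)$;
\item $A(\Gamma)$ splits over $\ZZ^n$;
\item $A(\Gamma)$ is coarsely separated by the image of a coarse embedding of $\ZZ^n$.
\end{enumerate}
\end{alphatheorem}

For RAAGs, the version in which (3) refers to subgroups is the main result of \cite{BGT2}. Condition (3) as stated is invariant under quasi-isometry. RAAGs satisfy the $K(\pi,1)$ conjecture \cite{CD}, and the exceptional ones are free abelian and are quasi-isometric to no other RAAG. So we obtain an unconditional answer to Zaremsky's question in every rank.

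\begin{corollary}
Two quasi-isometric RAAGs split over $\ZZ^n$ for exactly the same integers $n$.
\end{corollary}

In Section~\ref{sec:qi} we allow the second group to be arbitrary.

\begin{alphatheorem}[Quasi-isometric groups]\label{thmC}
Suppose $G$ is a finitely generated group quasi-isometric to $A(\Gamma)$, and let $\kappa=\kappa(\Gamma)$. No finite index subgroup of $G$ splits over a virtually $\ZZ^n$ subgroup with $n<\kappa$. If $\kappa<\infty$ and $A(\Gamma)$ is not abelian, then $G$ splits over a virtually $\ZZ^\kappa$ subgroup.
\end{alphatheorem}

For $\kappa=0$ and $\kappa=1$ the existence of the splitting follows from theorems of Stallings and Papasoglu \cite{Pap}.

\begin{remark}
These results have two limitations. First, the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thmB} uses the $K(\pi,1)$ conjecture. A proof of the conjecture for all Artin groups has been announced in \cite{OAI}; we do not rely on it. Second, Theorem~\ref{thmC} concerns only the least rank. An extension to all ranks would include the flat closing problem for a cocompact lattice $H$ in a product of two bushy trees. Indeed, $H\ast\ZZ$ is quasi-isometric to $(F_2\times F_2)\ast\ZZ$ \cite{PW}, which splits over $\ZZ^2$, while $H\ast\ZZ$ contains $\ZZ^2$ only if $H$ does.
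\end{remark}

\section{The least rank of a splitting}\label{sec:least}

We prove Theorem~\ref{thmA} in three stages. We first restate it as a property of two-colorings of the group. We then verify this property when $\kappa(\Gamma)=\infty$, by mapping a right-angled Coxeter group into $A(\Gamma)$ at random. Last, we glue along abelian cuts.

\subsection*{Property $\bS(d)$}
Throughout, $G$ is finitely generated and $1\leq d\leq\infty$.

\begin{definition}
A family $\calZ$ of subsets of $G$ is \emph{$d$--thin} if one of the following holds.
\begin{itemize}
\item[(G)] $\liminf v_\calZ(r)/r^d=0$. For $d=\infty$ we require instead that $\liminf \frac1r\log(1+v_\calZ(r))=0$.
\item[(E)] For some $n<d$, the members of $\calZ$ coarsely embed in $\ZZ^n$ with common control functions.
\item[(S)] For some $N$, each member of $\calZ$ is covered by $N$ left cosets of subgroups that contain neither $F_2$ nor, if $d<\infty$, $\ZZ^d$.
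\end{itemize}
\end{definition}

A $d$--thin family is $d'$--thin for $d'\geq d$. Each of the three conditions persists when we pass to subsets, to left translates, to $L$--neighborhoods for a fixed $L$, or to intersections with a finitely generated subgroup carrying its own word metric. For neighborhoods in case (S), note that $gCb=gb(b^{-1}Cb)$.

A \emph{coloring} is a map $\chi\colon G\to\ZZ/2$. An edge of the Cayley graph is \emph{mixed} if its endpoints have different colors, and $\partial\chi$ is the set of endpoints of mixed edges. A point is \emph{$D$--far} if its distance from $\partial\chi$ exceeds $D$. Collections of colorings are always assumed invariant under left translation, and we call a collection \emph{$d$--thin} if its family of boundaries is $d$--thin.

\begin{definition}
Fix a collection $\calX$ of colorings. A subgroup $H\leq G$ is \emph{solid} if there is a $D$ such that each $\chi\in\calX$ is constant on the $D$--far points of $H$. It \emph{escapes} if it contains a $D$--far point for every $\chi\in\calX$ and every $D$. The group $G$ \emph{has property} $\bS(d)$ if it is solid for every $d$--thin collection.
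\end{definition}

By invariance, both conditions pass from $H$ to each of its left cosets.

\begin{remark}\label{rem:color}
Suppose $\calZ$ coarsely separates $G$ with constant $L$. Let $\calX$ consist of the translates of the indicator functions of the components of the sets $G-Z^{+L}$. Each boundary lies in a translate of some $Z^{+L+1}$, and $G$ is not solid. Hence a group with property $\bS(d)$ is not coarsely separated by a $d$--thin family.
\end{remark}

\begin{lemma}\label{lem:sub}
Suppose $\calX$ is $d$--thin. Every finitely generated subgroup with property $\bS(d)$ is solid. Every subgroup isomorphic to $F_2$, or to $\ZZ^j$ with $j\geq d$, escapes.
\end{lemma}

\begin{proof}
If the generators of $H$ have length at most $\lambda$ in $G$, then $\partial(\chi|_H)\subseteq H\cap(\partial\chi)^{+\lambda}$. So the restrictions form a $d$--thin collection, and points far from $\partial\chi$ are far from $\partial(\chi|_H)$. This gives the first statement. If $H$ does not escape, then $\{H\}$ is a $d$--thin family in $H$. For $F_2$ and $\ZZ^j$, conditions (G) and (E) fail by counting points in balls. Condition (S) fails because a finite cover of a group by cosets involves a subgroup of finite index.
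\end{proof}

The next lemma is a form of the thickness criterion of \cite{BGT1}.

\begin{lemma}\label{lem:glue}
Fix $\calX$ and suppose $H$ is solid.
\begin{enumerate}
\item If $H'$ is solid and $H\cap H'$ escapes, then $\la H,H'\ra$ is solid.
\item If $u$ centralizes an escaping subgroup $B\leq H$, then $\la H,u\ra$ is solid.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D$ as in the definition for $H$, and in (1) also for $H'$. Given $\chi$, let $c(g)$ be the color of the $D$--far points of $gH$; such points exist since $H$ escapes. Then $c$ is invariant under right multiplication by $H$, and $c(g)=\chi(g)$ when $g$ is $D$--far. In (1), $c(g)$ is also the color of the $D$--far points of $gH'$, so $c$ is invariant under $H'$. In (2), choose $b\in B$ such that $gb$ is $(D+|u|)$--far. Then $gub=gbu$ is $D$--far and has the same color as $gb$, so $c(gu)=c(g)$. In both cases $c$ is constant on the subgroup generated.
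\end{proof}

Case (G) of the following lemma is known \cite{BGT0}; we include a proof for completeness.

\begin{lemma}\label{lem:abelian}
For $j\geq2$, the group $\ZZ^j$ has property $\bS(j-1)$.
\end{lemma}

\begin{proof}
Cosets of subgroups of rank at most $j-2$ have growth $O(r^{j-2})$ uniformly, so case (S) reduces to case (G).

In case (G), choose $r\geq4$ so that every cube $g+[0,r)^j$ contains at most $r^{j-1}/4j$ points of any $\partial\chi$. Join two independent uniform points of a cube by changing one coordinate at a time. Each of the $j$ legs lies on a uniformly distributed line in its direction, so the path meets $\partial\chi$ with probability at most $1/4$. Hence one color occupies at least $3/4$ of the cube. The cubes at adjacent points share at least $3/4$ of their points, so all cubes have the same majority color. Every $jr$--far point has this color.

In case (E), let $e\colon\partial\chi\to\ZZ^n$ be the coarse embedding, where $n\leq j-2$. Center a unit cube at each point of $\ZZ^j$, and let $\Sigma\subset\RR^j$ be the union of the faces between cubes of different colors. This is a locally finite $(j-1)$--cycle mod $2$, whose intersection number with a path from $x$ to $y$ in $\ZZ^j$ is $\chi(x)+\chi(y)$. Triangulate $\Sigma$ and $\RR^n$ using periodic triangulations. Define $p\colon\Sigma\to\RR^n$ by sending each vertex to the $e$--image of a nearest point of $\partial\chi$. Define $q\colon\RR^n\to\RR^j$ by sending each vertex to a point of $\partial\chi$ whose $e$--image is nearest to it. Extend both maps affinely. Then $qp$ moves points by at most a constant $D$ that does not depend on $\chi$. If $x$ and $y$ are $(D+j)$--far, the straight line homotopy from the inclusion of $\Sigma$ to $qp$ is proper and avoids $x$ and $y$, so it preserves the intersection number. The image of $qp$ has dimension at most $j-2$, so a generic path misses it. Thus $\chi(x)=\chi(y)$.
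\end{proof}

\subsection*{Homomorphisms from the pure Artin group}
We recall some facts about Coxeter and Artin groups; see \cite{AB,Paris}. Write $g\mapsto\bar g$ for the quotient map $A(\Gamma)\to W(\Gamma)$ and $P$ for its kernel. All reduced words for $w\in W(\Gamma)$ spell the same element $\hat w\in A(\Gamma)$. If $T$ is spherical with longest element $w_T$, then $z_T=\hat w_T^2$ lies in $P$ and is central in $A(T)$. For a single vertex, $z_s=s^2$.

Let $\alpha_s$ be the simple roots of the geometric representation, and let $V_T$ be the span of those with $s\in T$. The \emph{sign} of a positive root $\beta$ at $g$ is the sign of the root $\bar g^{-1}\beta$. An edge $(g,gs)$ of the Cayley graph changes the sign of exactly one positive root, namely $\pm\bar g\alpha_s$, and we say that it \emph{crosses} this root. A path starting at $g$ and spelling a reduced word for $w_T$ crosses each positive root in $\bar gV_T$ once, and crosses no other. This applies in particular to both sides of a defining relation.

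Therefore we can define $\phi_\beta(g)\in\ZZ$ as the number of edges crossing $\beta$ on a path from $1$ to $g$, where an edge traversed backwards counts $-1$. These functions are Lipschitz. Their restrictions to $P$ are homomorphisms, which are permuted by conjugation. With $\phi_s=\phi_{\alpha_s}$, we have
\begin{equation}\label{eq:phi}
\phi_s(z_T)=2 \text{ if } s\in T,\qquad \phi_s(z_T)=0 \text{ if } s\notin T.
\end{equation}

Let $\Lambda$ be the graph whose vertices are the vertices and the heavy edges of $\Gamma$. Two of them are adjacent if one contains the other, or if they are disjoint and each vertex of one is joined to each vertex of the other by an edge labeled $2$. If $t$ and $t'$ are adjacent, then $z_t$ and $z_{t'}$ commute. This is a subgraph of the graph in the generalized Tits conjecture of Jankiewicz and Schreve \cite{JS}. In place of the injectivity predicted by that conjecture, we use the following lemma, which is modeled on forgetting strands of a pure braid.

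\begin{lemma}\label{lem:pi}
Suppose $t$ and $t'$ are distinct non-adjacent vertices of $\Lambda$. There is a homomorphism $\pi$ from $P$ to the free group on $\sx,\sy$ such that $\pi(z_t)=\sx$, $\pi(z_{t'})=\sy$ and $\pi(z_u)\in\{1,\sx,\sy\}$ for every vertex $u$ of $\Lambda$. In particular $\la z_t,z_{t'}\ra\cong F_2$.
\end{lemma}

\begin{proof}
We first find positive roots $\beta\in V_t-V_{t'}$ and $\beta'\in V_{t'}-V_t$ with disjoint supports and $(\beta,\beta')<0$. If $t$ and $t'$ are disjoint, take the simple roots of two non-commuting vertices $s\in t$ and $s'\in t'$. Otherwise $t=\{a,b\}$ and $t'=\{a,c\}$ are heavy edges, and we take $\beta=\alpha_b+2\cos(\pi/m_{ab})\alpha_a$ and $\beta'=\alpha_c$. The root $\beta''=\beta'-2(\beta,\beta')\beta$ is a positive combination of $\beta$ and $\beta'$. Since the supports are disjoint, any $V_u$ that contains $\beta''$ contains $\beta$ and $\beta'$.

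The signs of $(\beta,\beta'',\beta')$ at a point are never $(+,-,+)$ or $(-,+,-)$. The other six triples, joined when they differ in one place, form a hexagon. Identify it with the Cayley graph of the symmetric group $S_3$, so that $(+,+,+)$ is the identity and its edges to $(-,+,+)$ and $(+,+,-)$ are labeled $\sigma_1$ and $\sigma_2$. Label an edge $(g,gs)$ of the Cayley graph of $A(\Gamma)$ by $1$ if it crosses none of the three roots. Otherwise it maps to an edge of the hexagon, and we give it the corresponding generator $\sigma_i$ of the braid group $B_3$.

The two sides of a defining relation cross the positive roots lying in a certain plane, once each. If this plane contains at most one of our three roots, the two sides read the same word in the $\sigma_i$. Otherwise it contains all three, and each side travels in three steps to the opposite vertex of the hexagon. It then reads $\sigma_1\sigma_2\sigma_1$ or $\sigma_2\sigma_1\sigma_2$. So the braid read along a path from $1$ to $g$ depends only on $g$. The labels are $P$--invariant, so we get a homomorphism from $P$ to the pure braid group $\la\sigma_1^2,\sigma_2^2\ra\times\la(\sigma_1\sigma_2\sigma_1)^2\ra$. Let $\pi$ be its composition with the projection to the first factor, which is free on $\sx=\sigma_1^2$ and $\sy=\sigma_2^2$.

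The braid read along $z_u$ is $1$, $\sigma_1^2$, $\sigma_2^2$ or $(\sigma_1\sigma_2\sigma_1)^2$, according as $V_u$ contains neither of $\beta$ and $\beta'$, only $\beta$, only $\beta'$, or both. The lemma follows.
\end{proof}

\subsection*{A family of Artin groups with no thin separator}
In this subsection $\kappa(\Gamma)=\infty$. That is, $\Gamma$ is not exceptional and has no abelian cut.

\begin{lemma}\label{lem:Lambda}
The graph $\Lambda$ is not complete, and $\Lambda-\sigma$ is connected for every clique $\sigma$, including the empty one.
\end{lemma}

\begin{proof}
Two non-commuting vertices of $\Gamma$ are not adjacent in $\Lambda$, so $\Lambda$ is not complete. The vertices of $\Gamma$ that belong to $\sigma$ form a right-angled clique $K$, so $\Gamma-K$ is connected. Every heavy edge has an endpoint outside $K$. Hence it suffices to join the vertices of $\Gamma-K$ to each other in $\Lambda-\sigma$. The endpoints of an edge $e=\{a,b\}$ of $\Gamma-K$ are joined directly or through $e$, unless $e$ is heavy and belongs to $\sigma$. Suppose that it is.

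If $\sigma$ contains a second heavy edge, that edge has an endpoint $c\notin K$, and $a,c,b$ is a path in $\Lambda-\sigma$. If not, we are done unless deleting the edge $e$ disconnects $\Gamma-K$. Now $K\cup\{a\}$ is a right-angled clique, so its complement is connected, and the side of $e$ containing $a$ must be $\{a\}$. The same holds for $b$. Then $\Gamma=K\cup\{a,b\}$ is exceptional, a contradiction.
\end{proof}

Delete from $\Lambda$ the vertices that are adjacent to all others. The resulting graph $\Lambda_0$ still satisfies Lemma~\ref{lem:Lambda}, and each of its vertices has a non-neighbor. Consequently no link in $\Lambda_0$ is a clique. Let $m$ be the number of vertices of $\Lambda_0$ and let $R$ be the right-angled Coxeter group on $\Lambda_0$. This group is one-ended \cite[Theorem~8.7.2]{Davis}. Its Cayley graph is the $1$--skeleton of a CAT(0) cube complex, whose hyperplanes we call \emph{walls}. Let $B(r)$ be the ball of radius $r$ about $1$, which has at most $m^{r+1}$ elements. For $t\in\Lambda_0$, let $R_t$ be the half-space of elements having a reduced word that begins with $t$.

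Given a coloring $\psi$ of $R$, declare two mixed edges equivalent if they lie in a common square. The classes of the equivalence relation so generated are the \emph{clusters}. We say $\psi$ is \emph{$r$--clean} if, whenever a cluster has a vertex $w\in B(4r)$, it is contained in $B(w,r-1)$. Such a coloring has a well-defined background color.

\begin{lemma}\label{lem:clean}
Suppose $r\geq2$. We can assign to each $r$--clean coloring $\psi$ a color $[\psi]$ so that:
\begin{enumerate}
\item if $\psi$ is constant on $B(4r+1)$, then $[\psi]=\psi(1)$;
\item if $\psi$ and $\psi'$ agree on some $R_t$, or on some $R-R_t$, then $[\psi]=[\psi']$.
\end{enumerate}
\end{lemma}

\begin{proof}
A square has an even number of mixed edges, all in one cluster. So each cluster $C$ is a cocycle mod $2$, and by simple connectivity it is the set of edges between some subset and its complement. If $C$ is finite, one-endedness shows that exactly one of these two sets is finite; call it $F_C$. Add to $\psi$ the indicator functions of the sets $F_C$, for the finitely many clusters $C$ with a vertex in $B(4r)$. The sum is constant on $B(4r)$, and we let $[\psi]$ be its value. Then (1) is clear.

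We claim that for $u\in B(3r)$, the restriction of $\psi$ to $B(u,2r)$ determines $[\psi]$. Suppose $C$ occurs in the sum and $u\in F_C$. A bi-infinite geodesic through $u$ crosses $C$ on both sides of $u$. As $C$ has diameter at most $2r-2$, it has a vertex in $B(u,r-1)$. Conversely, any cluster with a vertex in $B(u,r-1)$ occurs in the sum and lies in $B(u,2r-2)$. These clusters can be read off from $\psi$ on $B(u,2r)$, which proves the claim.

Let $t'$ be a non-neighbor of $t$ and put $u=(tt')^{r+1}\in B(3r)$. This word crosses $2r+2$ nested walls, the first of which bounds $R_t$. Hence $B(u,2r)\subseteq R_t$. Likewise $B((t't)^{r+1},2r)\subseteq R_{t'}\subseteq R-R_t$. Now (2) follows from the claim.
\end{proof}

The idea of using buildings of large thickness inside a RAAG is taken from \cite{BGT1}, and averaging over the apartments of a building appears in the work of Bourdon and Pajot \cite{BP}.

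\begin{proposition}\label{prop:rigid}
If $\kappa(\Gamma)=\infty$, then $A(\Gamma)$ has property $\bS(\infty)$.
\end{proposition}

\begin{proof}
Let $\calX$ be an $\infty$--thin collection, and let $\nu\geq4$ be an integer to be specified. For each wall $\omega$ of $R$ choose $k(\omega)\in\{1,\ldots,\nu\}$, uniformly and independently. If a reduced word $w=t_1\cdots t_\ell$ crosses the walls $\omega_1,\ldots,\omega_\ell$ in this order, put
\[
\iota_k(w)=z_{t_1}^{k(\omega_1)}\cdots z_{t_\ell}^{k(\omega_\ell)}\in P .
\]
Two reduced words for $w$ differ by commutations, so $\iota_k$ is well defined. It is $\lambda$--Lipschitz, where $\lambda=\nu\max_t|z_t|$. For $\chi\in\calX$ and $g\in A(\Gamma)$, define a coloring of $R$ by $\psi_{g,k}(w)=\chi(g\iota_k(w))$.

\medskip\noindent\emph{Step 1: we can choose $\nu$ and $r\geq2$ so that, for all $\chi$ and $g$, the coloring $\psi_{g,k}$ fails to be $r$--clean with probability at most $1/(4m+4)$.}

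Put $Y=(\partial\chi)^{+\lambda}$. The map $g\iota_k$ sends the endpoints of mixed edges into $Y$. If $\psi_{g,k}$ is not $r$--clean, follow a cluster from some $w\in B(4r)$ until it first leaves $B(w,r-1)$. We obtain a $w'$ with $r\leq d(w,w')\leq r+1$ such that
\begin{itemize}
\item[$(\ast)$] the points $p=g\iota_k(w)$ and $p'=g\iota_k(w')$ are joined by a chain in $Y$ with at most $m^{r+2}$ steps, each of length at most $2\lambda$.
\end{itemize}
There are at most $m^{5r+3}$ such pairs $(w,w')$. Fix one; we estimate the probability of $(\ast)$.

After exchanging $w$ and $w'$ if necessary, at least $r/2$ walls separate $w'$ from both $1$ and $w$. Fix a reduced word for $w'$, and call a letter \emph{free} if it crosses one of these walls. Some $t$ occurs as a free letter at least $r/2m$ times. In a reduced word, a non-neighbor of $t$ occurs between any two occurrences of $t$. So there are a non-neighbor $t'$ of $t$ and $j\geq r/2m^2-1$ free occurrences of $t$ with an occurrence of $t'$ between any two of them. Let $k_1,\ldots,k_j$ be their exponents, and condition on all the other exponents. This fixes $p$. For the homomorphism $\pi$ of Lemma~\ref{lem:pi},
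\[
\pi(\iota_k(w'))=u_0\,\sx^{k_1}u_1\,\sx^{k_2}\cdots u_{j-1}\,\sx^{k_j}u_j,
\]
where the $u_i$ are fixed positive words and each of $u_1,\ldots,u_{j-1}$ involves $\sy$. The lengths of the maximal powers of $\sx$ in this word determine $k_1,\ldots,k_j$. Therefore $\pi(p^{-1}p')$ is uniformly distributed on a set of $\nu^j$ elements.

Next we count the values of $\pi(p^{-1}p')$ that are compatible with $(\ast)$. The sets $Y$ form an $\infty$--thin family of the same type as $\calX$. The constants implied below may depend on $\nu$, but not on $r$, $\chi$ or $g$.
\begin{itemize}
\item In case (G), $p'$ lies in $Y\cap B(p,\lambda(r+1))$. For arbitrarily large $r$, all such sets have at most $2^r$ elements.
\item In case (E), the images of $p$ and $p'$ in $\ZZ^n$ are at distance $O(m^r)$, and the embedding has uniformly bounded fibers. This leaves $O(m^{nr})$ possibilities for $p'$.
\item In case (S), $\pi(P\cap p^{-1}Y)$ is covered by boundedly many cosets of cyclic subgroups, because a subgroup that surjects onto a non-cyclic free group contains $F_2$. The element $\pi(p^{-1}p')$ has length at most $\nu(r+1)$. This leaves $O(r)$ values.
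\end{itemize}
In every case there is a constant $M$, \emph{independent of $\nu$}, such that the number of values is at most $M^r$ for arbitrarily large $r$. For these $r$, the probability that $\psi_{g,k}$ is not $r$--clean is at most
\[
m^{5r+3}\,M^r\,\nu^{\,1-r/2m^2}.
\]
Choose $\nu$ with $\nu^{1/2m^2}\geq2m^5M$. The bound is then at most $m^3\nu2^{-r}$, and we take $r$ large.

\medskip\noindent\emph{Step 2: for each $\chi$ and $g$ there is a color $c(g)$ such that, with probability at least $3/4$, the coloring $\psi_{g,k}$ is $r$--clean and $[\psi_{g,k}]=c(g)$.}

Given a wall, consider its half-space not containing $1$. Each element of this half-space is joined to $1$ by a geodesic through the shortest element of the half-space. So the half-space lies in some $R_t$, and we assign the wall to one such $t$. Changing the exponents of the walls assigned to $t$ does not change $\iota_k$ on $R-R_t$.

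Take two independent samples $k$ and $k'$, and pass from $k$ to $k'$ by changing one of these $m$ classes of walls at a time. This gives $m+1$ samples, each distributed like $k$. With probability at least $3/4$ all of them give $r$--clean colorings, and then $[\psi_{g,k}]=[\psi_{g,k'}]$ by Lemma~\ref{lem:clean}. Let $q_i$ be the probability that $\psi_{g,k}$ is $r$--clean with background color $i$. We have shown that $q_0^2+q_1^2\geq3/4$, so one of $q_0,q_1$ is at least $3/4$.

\medskip\noindent\emph{Step 3: $A(\Gamma)$ is solid.}

Let $\omega$ be the wall bounding $R_t$. Define $k'$ from $k$ by subtracting $1$ from $k(\omega)$ modulo $\nu$. Then $k'$ is distributed like $k$. With probability $1-1/\nu\geq3/4$ we have $k(\omega)>1$, and then $g\iota_k=gz_t\iota_{k'}$ on $R_t$. Thus with positive probability $\psi_{g,k}$ and $\psi_{gz_t,k'}$ agree on $R_t$ and are $r$--clean with background colors $c(g)$ and $c(gz_t)$. Hence $c(g)=c(gz_t)$. Also $c(g)=\chi(g)$ whenever $g$ is $\lambda(4r+1)$--far. It follows that $H=\la z_t : t\in\Lambda_0\ra$ is solid.

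Each vertex $s$ of $\Gamma$ is adjacent in $\Lambda$ to two non-adjacent vertices $t,t'$ of $\Lambda_0$. So $s$ centralizes $\la z_t,z_{t'}\ra\cong F_2$, which escapes by Lemma~\ref{lem:sub}. Using Lemma~\ref{lem:glue}(2), we add the generators of $A(\Gamma)$ to $H$ one at a time.
\end{proof}

\subsection*{Promoting property $\bS(d)$}
We now drop the assumption on $\Gamma$. For right-angled graphs, decompositions like the following are used in \cite{GH,BGT2}.

\begin{lemma}\label{lem:tree}
Suppose $0\leq\ell\leq\infty$. There is a finite tree $\calT_0$, with a subgraph $\Gamma_x\subseteq\Gamma$, called a \emph{piece}, for each vertex $x$, such that:
\begin{enumerate}
\item each complete subgraph of $\Gamma$ lies in a piece, and no piece has an abelian cut of size at most $\ell$;
\item if $x$ and $y$ are adjacent, then $\Gamma_x\cap\Gamma_y$ is an abelian cut of $\Gamma$ of size at most $\ell$, properly contained in both pieces;
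\item $A(\Gamma)$ is the fundamental group of the tree of groups with vertex groups $A(\Gamma_x)$ and edge groups $A(\Gamma_x\cap\Gamma_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the single piece $\Gamma$. If a piece has an abelian cut $K$ of size at most $\ell$, write it as a union of two proper subgraphs meeting in $K$. Replace its vertex by an edge, and reattach each old edge to a side containing the clique of that edge. When this process stops, repeatedly collapse edges along which one piece is contained in the other. At every stage each complete subgraph lies in a piece, and the pieces containing a given vertex of $\Gamma$ span a subtree. These two facts give (3), and show that $\Gamma_x\cap\Gamma_y$ separates the rest of $\Gamma_x$ from the rest of $\Gamma_y$.
\end{proof}

\begin{proposition}\label{prop:S}
If $\kappa=\kappa(\Gamma)\geq1$, then $A(\Gamma)$ has property $\bS(\kappa)$.
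\end{proposition}

\begin{proof}
Fix a $\kappa$--thin collection. Suppose first that $\Gamma$ is exceptional. If it has no heavy edge, apply Lemma~\ref{lem:abelian}. Otherwise let $\{a,b\}$ be the heavy edge and $C$ the set of remaining vertices. By \eqref{eq:phi} we have $\la a,z_{\{a,b\}},C\ra\cong\ZZ^{\kappa+1}$, so this subgroup is solid. Its subgroup $\la z_{\{a,b\}},C\ra\cong\ZZ^\kappa$ escapes and is centralized by $b$. So $A(\Gamma)$ is solid by Lemma~\ref{lem:glue}(2).

By Proposition~\ref{prop:rigid}, it remains to treat the case where $\Gamma$ has an abelian cut. Apply Lemma~\ref{lem:tree} with $\ell=\infty$. A piece either has $\kappa(\Gamma_x)=\infty$ or is exceptional, and in the second case it has at least $\kappa+1$ vertices since it properly contains an abelian cut. Hence every vertex group is solid. Every edge group is free abelian of rank at least $\kappa$, and so escapes. Apply Lemma~\ref{lem:glue}(1) along the tree.
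\end{proof}

\subsection*{Proof of Theorem~\ref{thmA}}
The splittings in (1) are those of Remark~\ref{rem:obvious}. By \eqref{eq:phi}, each of their edge groups has a finite index subgroup in $P$ on which the homomorphisms $\phi_s$ are jointly injective. As the $\phi_s$ are Lipschitz, the edge group is undistorted. Statements (2), (3) and (4) are trivial if $\kappa=0$. Otherwise they follow from Proposition~\ref{prop:S} and Remark~\ref{rem:color}, using cases (G), (E) and (S) respectively. \qed

\section{Splittings of a prescribed rank}\label{sec:rank}

To prove Theorem~\ref{thmB} we need to know when a coarsely embedded $\ZZ^n$ can contain the subgroup $A(K)$ in a neighborhood. We answer this with a degree argument, and then run the gluing argument of the previous section again.

\subsection*{Flats through a clique}
Let $X$ be the universal cover of the Salvetti complex of $A(\Gamma)$; see \cite{CD,Paris}. It is a regular cell complex with a free cocompact action of $A(\Gamma)$, and its $1$--skeleton is the Cayley graph. Each cell has dimension $|T|$, and has its vertices in $gA(T)$, for some $g$ and some spherical $T$. The $K(\pi,1)$ conjecture is equivalent to the contractibility of $X$. For a right-angled clique $K$ of size $k$, put $\Phi_K=(\phi_s)_{s\in K}\colon A(\Gamma)\to\ZZ^k$.

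\begin{lemma}\label{lem:degree}
Suppose $X$ is contractible, and that $\Phi_K$ is injective on a subgroup $B\leq P$ isomorphic to $\ZZ^k$. If $B$ lies in a neighborhood of the image of a coarse embedding $q\colon\ZZ^n\to A(\Gamma)$, then $n\leq\rho(K)$.
\end{lemma}

\begin{proof}
Extend $\Phi_K$ to a map $\Phi\colon X\to\RR^k$ that sends the barycenter of each cell to the average of the values at its vertices, and is affine on the simplices of the barycentric subdivision. The function $\phi_s$ is constant on $gA(T)$ unless $\alpha_s\in\bar gV_T$, that is, unless $s\in\bar gW(T)\bar g^{-1}$. So on each cell of dimension greater than $\rho(K)$, some coordinate of $\Phi$ is a constant integer. Thus
\begin{equation}\label{eq:skeleton}
\Phi^{-1}\bigl((0,1)^k\bigr)\subseteq X^{(\rho(K))}.
\end{equation}

Since $X$ is contractible and cocompact, it is uniformly contractible. So $q$ extends to a continuous map $f\colon\RR^n\to X$ under which unit cubes have uniformly bounded images, and $\Phi f$ is coarsely Lipschitz. Define $p\colon X\to\RR^n$ by sending each vertex of the subdivision to a point of $\ZZ^n$ whose $q$--image is nearest to it, and extending affinely. Then $pf$ is at bounded distance from the identity. Identify $B$ with $\ZZ^k$. For $b\in B$ choose $j(b)\in\ZZ^n$ with $qj(b)$ at uniformly bounded distance from $b$, and extend to a piecewise affine Lipschitz map $j\colon\RR^k\to\RR^n$. Then $\Phi fj$ is at bounded distance from the linear isomorphism $L$ of $\RR^k$ that extends $\Phi_K|_B$. So there is a constant $C$ such that
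\begin{equation}\label{eq:close}
|\Phi f(x)-Lu|\leq C\,|x-j(u)|+C\qquad\text{for all } x\in\RR^n,\ u\in\RR^k.
\end{equation}

For $0\leq\theta\leq1$ define $\Psi_\theta\colon\RR^n\times\RR^k\to\RR^k\times\RR^n$ by
\[
\Psi_\theta(x,u)=\bigl(\Phi f(x),\ (1-\theta)x+\theta\,pf(x)-j(u)\bigr).
\]
This is a proper homotopy. Indeed, a bound on $\Psi_\theta(x,u)$ bounds $x-j(u)$, hence $u$ by \eqref{eq:close}, and hence $x$. In the coordinates $v=x-j(u)$ and $u$, the map $\Psi_0$ is $(v,u)\mapsto(\Phi f(v+j(u)),v)$. By \eqref{eq:close}, the straight line homotopy from this map to $(v,u)\mapsto(Lu,v)$ is proper. So $\Psi_1$ has degree $\pm1$, and is surjective.

By \eqref{eq:skeleton}, the open set $(0,1)^k\times\RR^n$ is therefore contained in the image of $X^{(\rho(K))}\times\RR^k$ under the piecewise affine map $(\xi,u)\mapsto(\Phi(\xi),p(\xi)-j(u))$. That image is a countable union of polyhedra of dimension at most $\rho(K)+k$. Hence $n+k\leq\rho(K)+k$.
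\end{proof}

\subsection*{Proof of Theorem~\ref{thmB}}
The implication $(2)\Rightarrow(3)$ holds because the inclusion of a finitely generated subgroup is a coarse embedding.

\medskip\noindent$(3)\Rightarrow(1)$. Let $\calX$ be the collection that Remark~\ref{rem:color} associates to the separating image of $\ZZ^n$. It is $(n+1)$--thin, and $A(\Gamma)$ is not solid. By Theorem~\ref{thmA}, $\Gamma$ has an abelian cut. Apply Lemma~\ref{lem:tree} with $\ell=\infty$, and suppose that (1) fails. Then each abelian cut $K$ has $|K|>n$ or $\rho(K)<n$. By Lemma~\ref{lem:sub} in the first case and Lemma~\ref{lem:degree} in the second,
\begin{itemize}
\item[$(\dagger)$] every subgroup of $P$ that is isomorphic to $\ZZ^{|K|}$, and on which $\Phi_K$ is injective, escapes.
\end{itemize}
In particular $A(K)$ escapes, since it contains $\la s^2: s\in K\ra$.

We first find one solid vertex group. Lemma~\ref{lem:degree}, applied to the empty clique, provides a spherical $T$ with $|T|\geq n$. It is complete, so it lies in a piece $\Delta$. If $\kappa(\Delta)=\infty$, then $A(\Delta)$ is solid. Otherwise $\Delta$ is exceptional, and hence spherical. It properly contains an abelian cut $K$, and $\rho(K)\geq|\Delta|\geq n$. So $|K|>n$ and $\kappa(\Delta)\geq n+1$. Again $A(\Delta)$ is solid, by Proposition~\ref{prop:S}.

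Now suppose that $H$ is solid and contains the group of a piece that is adjacent to a piece $\Delta$ along $K$. We show that $\la H,A(\Delta)\ra$ is solid. If $\kappa(\Delta)=\infty$, this is Lemma~\ref{lem:glue}(1). If $\Delta$ is exceptional, use Lemma~\ref{lem:glue}(2) to add to $H$ all the vertices of $\Delta$ that centralize $A(K)$. At most one vertex $b$ remains, and it is joined by the heavy edge to some $a\in K$. The element $z=z_{\{a,b\}}$ centralizes $A(K)$, so we may add it as well. The subgroup generated by $z$ and the $s^2$ with $s\in K-\{a\}$ escapes by \eqref{eq:phi} and $(\dagger)$. It is centralized by $b$, so we may add $b$.

Proceeding through the tree, we find that $A(\Gamma)$ is solid, a contradiction.

\medskip\noindent$(1)\Rightarrow(2)$. Let $k=|K|$, and suppose $K\subseteq wW(T)w^{-1}$ with $T$ spherical and $k\leq n\leq|T|$. We may take $w$ shortest in $W(K)wW(T)$. Then $W(K)\cap wW(T)w^{-1}=W(K\cap wTw^{-1})$ \cite[Lemma~2.25]{AB}, so $K'=w^{-1}Kw$ is a subset of $T$. For $s\in K$ and $s'=w^{-1}sw$, both products in $sw=ws'$ are reduced, so $s\hat w=\hat ws'$. Choose subsets $K'=T_k\subset T_{k+1}\subset\cdots\subset T_n\subseteq T$ with $|T_i|=i$, and put
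\[
B=\hat w\,\la K',z_{T_{k+1}},\ldots,z_{T_n}\ra\,\hat w^{-1}.
\]
The listed elements commute, and they are independent by \eqref{eq:phi}. So $B\cong\ZZ^n$, and $A(K)\leq B$.

Consider the Bass--Serre tree of $A(\Gamma_1)\ast_{A(K)}A(\Gamma_2)$. The complete graph $T$ lies in $\Gamma_1$ or $\Gamma_2$, so $B$ fixes a vertex $x$. The group $A(K)$ fixes $x$ and the base edge, so it fixes an edge at $x$. Let $gA(K)g^{-1}$ be the stabilizer of that edge. For $u\in A(K)=\ZZ^k$, the sum $\sum_\beta|\phi_\beta(u^2)|$ is twice the $\ell^1$--norm of $u$, and this sum is invariant under conjugation. Hence $u\mapsto g^{-1}ug$ is a norm-preserving endomorphism of $\ZZ^k$, and so is onto. That is, the stabilizer equals $A(K)$.

After conjugating $B$, and exchanging $\Gamma_1$ and $\Gamma_2$ if necessary, we therefore have $A(K)\leq B\leq A(\Gamma_1)$. If $B=A(\Gamma_1)$, then $n>k$, and we replace $B$ by a proper finite index subgroup containing $A(K)$. Now
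\[
A(\Gamma)=A(\Gamma_1)\ast_B\bigl(B\ast_{A(K)}A(\Gamma_2)\bigr)
\]
is a splitting over $\ZZ^n$. \qed

\section{Groups quasi-isometric to Artin groups}\label{sec:qi}

The proof of Theorem~\ref{thmC} divides according to whether the decomposition of $\Gamma$ along its smallest abelian cuts has a piece that quasi-isometries must preserve. We use two published splitting theorems, one for each case, and state only the special cases we need.

\begin{theorem}[Margolis \cite{Mar}]\label{thm:Mar}
Suppose $A$ is of type $FP_\infty$ and is the fundamental group of a finite graph of groups. Suppose an edge group $E\cong\ZZ^n$ has infinite index in its commensurator in each of the two adjacent vertex groups. If $f\colon A\to G$ is a quasi-isometry, then $f(E)$ is at finite Hausdorff distance from a subgroup $J\leq G$, and $G$ splits over a subgroup commensurable with a subgroup of $J$.
\end{theorem}

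The second is the virtually polycyclic case of Kropholler's conjecture.

\begin{theorem}[Dunwoody--Roller \cite{DR}]\label{thm:DR}
Suppose $G$ is finitely generated and $J\leq G$ is virtually polycyclic. Suppose $U\subseteq G$ satisfies $JUJ=U$, that the boundary of $U$ lies in a neighborhood of $J$, and that neither $U$ nor $G-U$ lies in a neighborhood of $J$. Then $G$ splits over a subgroup commensurable with a subgroup of $J$.
\end{theorem}

We also use the standard fact that a subgroup coarsely equivalent to $\ZZ^n$ is finitely generated and quasi-isometric to $\ZZ^n$, and hence is virtually $\ZZ^n$.

\subsection*{Rigid vertex spaces}
Suppose $\Gamma$ is not exceptional and $1\leq\kappa=\kappa(\Gamma)<\infty$. Apply Lemma~\ref{lem:tree} with $\ell=\kappa$. The tree $\calT_0$ has at least one edge, and every edge group is $\ZZ^\kappa$. Call a piece $\Delta$ \emph{rigid} if $\kappa(\Delta)>\kappa$. In that case $A(\Delta)$ contains $F_2$ or $\ZZ^{\kappa+1}$, so it does not coarsely embed in $\ZZ^\kappa$.

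Any other piece $\Delta$ is exceptional with $\kappa+1$ vertices, and $A(\Delta)$ is commensurable with $\ZZ^{\kappa+1}$ or $\ZZ^\kappa\times F_2$. Each adjacent edge group $A(K)$ is then centralized by some $u\in A(\Delta)$ having no non-trivial power in $A(K)$. For $u$ we can take either the vertex of $\Delta-K$ or the element $z_t$, where $t$ is the heavy edge.

View $\calT_0$ as a fundamental domain in the Bass--Serre tree $\calT$. A vertex $y$ and an edge $e$ of $\calT$ determine the cosets
\[
A_y=\{g : y\in g\calT_0\},\qquad A_e=\{g : e\subseteq g\calT_0\},
\]
which we call vertex and edge spaces. If $g\notin A_e$, then $g\calT_0$ lies on one side of $e$, and we say that $g$ lies on that side. For a generator $s$, the trees $g\calT_0$ and $gs\calT_0$ meet. So every path from one side to the other passes through $A_e$. Each ball meets only finitely many vertex and edge spaces.

\begin{lemma}\label{lem:preserve}
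Every self quasi-isometry of $A(\Gamma)$ sends each rigid vertex space to within bounded Hausdorff distance of a unique rigid vertex space. The bound depends only on the quasi-isometry constants.
\end{lemma}

\begin{proof}
Let $\Delta$ be a rigid piece and $h\colon A(\Delta)\to A(\Gamma)$ a coarse embedding. For each edge $e$, color $A(\Gamma)$ by the sides of $e$, giving $A_e$ either color, and pull this coloring back by $h$. As $e$ varies, and $h$ varies with fixed control functions, we obtain a collection that is $(\kappa+1)$--thin of type (E). By Proposition~\ref{prop:S} there is a $D$ such that the points of the image of $h$ at distance more than $D$ from $A_e$ all lie on one side of $e$. There are such points, since $A(\Delta)$ does not coarsely embed in $\ZZ^\kappa$. Orient $e$ toward that side.

Fix $g$ in the image. An edge outside $g\calT_0$ that points away from $g\calT_0$ has $d(g,A_e)\leq D$, so there are only finitely many such edges. Hence $\calT$ has no infinite directed ray, and some vertex $y$ has all of its edges pointing toward it. A point of the image outside $A_y$ lies on the wrong side of some edge $e$ at $y$, and so is within $D$ of $A_e\subseteq A_y$. Thus the image lies in $A_y^{+D}$.

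If $A_y$ were not rigid, then $A(\Delta)$ would coarsely embed in the product of $\ZZ^\kappa$ with a locally finite tree. The same argument, applied to that tree, would place its image in a neighborhood of one copy of $\ZZ^\kappa$. This is impossible, so $A_y$ is rigid.

No rigid vertex space lies in a neighborhood of another, as it would then lie in a neighborhood of an edge space between them. The lemma follows by applying the above to the quasi-isometry and to a quasi-inverse.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmC}}
Fix a quasi-isometry $f\colon A(\Gamma)\to G$. By Theorem~\ref{thmA}(3),
\begin{itemize}
\item[$(\ddagger)$] a virtually $\ZZ^n$ subgroup that coarsely separates $G$ has $n\geq\kappa$.
\end{itemize}
This proves the first statement. For the second, it now suffices to split $G$ over a virtually abelian subgroup of rank at most $\kappa$. If $\kappa=0$, this is Stallings' theorem. If $\Gamma$ is exceptional, then $A(\Gamma)$ is commensurable with the RAAG $\ZZ^\kappa\times F_2$, whose graph is not exceptional and has the same $\kappa$. So we may assume that we are in the setting of the previous subsection.

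\medskip\noindent\emph{Case I: no piece is rigid.} All vertex and edge groups are of type $FP_\infty$, and hence so is $A(\Gamma)$. Each edge group has infinite index in its centralizer in both adjacent vertex groups. Theorem~\ref{thm:Mar} gives the splitting.

\medskip\noindent\emph{Case II: some piece $\Delta$ is rigid.} Let $e$ be an edge of $\calT_0$ joining $\Delta$ to a piece $\Delta'$, and put $E=A_e$ and $Y_1=A(\Delta)$. If $\Delta'$ is rigid, put $Y_2=A(\Delta')$. Otherwise put $Y_2=uA(\Delta)$, where $u\in A(\Delta')-E$ centralizes $E$. In both cases $Y_1$ and $Y_2$ are rigid vertex spaces on opposite sides of $e$, and each contains $E$ in a neighborhood.

By Lemma~\ref{lem:preserve}, $G$ acts on the set of rigid vertex spaces in such a way that $gf(Y)$ and $f(g\cdot Y)$ are at uniformly bounded Hausdorff distance. Let $J$ be the subgroup fixing both $Y_1$ and $Y_2$. It lies in neighborhoods of $f(Y_1)$ and $f(Y_2)$, and hence in a neighborhood of $f(E)$. Conversely, for $g\in f(E)$ both sets $f(g^{-1}\cdot Y_i)$ pass uniformly close to $1$. So the pair $(g^{-1}\cdot Y_1,g^{-1}\cdot Y_2)$ takes finitely many values, and $f(E)$ lies in finitely many right cosets of $J$. Thus $J$ is at finite Hausdorff distance from $f(E)$, and is virtually $\ZZ^\kappa$. In the same way, the stabilizer $G_1$ of $Y_1$ is at finite Hausdorff distance from $f(Y_1)$. Hence no left coset of $G_1$ lies in a neighborhood of $J$.

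Let $U$ be the set of $g\in G$ such that $g\cdot Y_1$ is on the same side of $e$ as $Y_1$. Then $UG_1=U$, and so $UJ=U$. The set $f(g\cdot Y_1)$ passes uniformly close to $g$. So for $a$ far enough from $E$, a point $g$ near $f(a)$ belongs to $U$ exactly when $a$ is on the side of $Y_1$. It follows that the boundary of $U$ lies in some $J^{+L}$, and that neither $U$ nor $G-U$ lies in a neighborhood of $J$.

It remains to arrange invariance on the left. Each component of $G-J^{+L}$ meets $J^{+L+1}$, so $J$ acts on the components with finitely many orbits. Call a component \emph{deep} if it lies in no neighborhood of $J$. The other components all lie in a single neighborhood of $J$, and therefore $U$ and $G-U$ each contain a deep component. If $C$ is deep, then $C\cap J^{+L+1}$ is a finite union of orbits of the stabilizer $J_C$ of $C$ in $J$. Hence $J_C$ coarsely separates $G$, and by $(\ddagger)$ it has finite index in $J$. So there are finitely many deep components, and a finite index subgroup $J_0\leq J$ preserves each of them.

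For $j\in J_0$, the symmetric difference of $U$ and $jU$ lies in a neighborhood of $J$. It is also a union of left cosets of $G_1$, so it is empty. Thus $J_0UJ_0=U$, and Theorem~\ref{thm:DR} gives the splitting. \qed

\end{document}
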